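\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\w}{\mathfrak w}

\title{\textbf{M\"obius Rigidity in Arbitrary Codimension and a Realization Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, which umbilic free hypersurfaces are locally determined by their M\"obius metric among submanifolds of all codimensions. This happens exactly when the principal curvatures satisfy a balancing condition and no open part envelops a minimal surface of de Sitter space. For submanifolds of higher codimension we give a criterion by sums of squares, sharp up to the boundary of a convex cone. It yields open sets of rigid submanifolds up to codimension about $n^2/18$. We also find the optimal pointwise condition for a Riemannian metric to be a M\"obius metric: a certain convex function of the Weyl tensor must be at most $1$, and the strict inequality suffices locally. The same method settles the local Bonnet problem for Euclidean hypersurfaces with competitors of any codimension.
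\end{abstract}

\section{Introduction}
Two questions arise for any invariant of submanifolds. The \emph{rigidity problem} asks whether it determines the submanifold up to the transformation group. The \emph{realization problem} asks which values it can take. We study both for the \emph{M\"obius metric}
\[
g=\rho^2\,df\cdot df,\qquad \rho^2=\frac{n}{n-1}\left(|II|^2-n|H|^2\right),
\]
of an umbilic free immersion $f:M^n\to R^m$ (see Wang \cite{w}). Throughout, $n\ge2$ and all maps are smooth.

We first recall what is known. Cartan \cite{c} classified the conformally deformable hypersurfaces of dimension $n\ge5$. Conformal rigidity and deformations in higher codimension were studied by do Carmo and Dajczer \cite{cd}, Silva \cite{si}, and Florit and Tojeiro \cite{ft}. For the M\"obius metric, Li, Ma and Wang proved the following.

\begin{Theorem}[\cite{lmw}]\label{old}
Let $n\ge4$, and suppose that all principal curvatures of $f:M^n\to R^{n+1}$ have multiplicity at most $n-3$. Then every $\bar f:M^n\to R^{n+1}$ with the same M\"obius metric is M\"obius congruent to $f$.
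\end{Theorem}

They also undertook the classification of the deformable hypersurfaces. Jimenez and Tojeiro \cite{jt} completed it for $n\ge5$ by adding the hypersurfaces whose mean curvature spheres form a minimal surface in de Sitter space.

All these results bound the codimension of the second immersion $\bar f$. For conformal or isometric rigidity this cannot be avoided, since $f$ may be composed with any isometric immersion of the ambient space. But such a composition increases the M\"obius metric in general. So for this invariant one may ask for much more.

\begin{Definition}
Two immersions are \emph{M\"obius congruent} if, as maps, they differ by a M\"obius transformation of a Euclidean space containing both targets. An umbilic free $f:M^n\to R^m$ is \emph{absolutely M\"obius rigid} if, for every connected open $U\subset M$ and every $\bar m$, each immersion $\bar f:U\to R^{\bar m}$ with the same M\"obius metric as $f|_U$ is M\"obius congruent to $f|_U$.
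\end{Definition}

Call real numbers $k_1,\dots,k_n$ \emph{balanced} if there are unit vectors $u_1,\dots,u_n$ in a Euclidean space with
\begin{equation}\label{bal}
\sum_iu_i=0,\qquad \sum_ik_iu_i=0.
\end{equation}
For principal curvatures this condition is M\"obius invariant. Our main result needs no assumption on the dimension or on the multiplicities.

\begin{Theorem}\label{main1}
An umbilic free hypersurface $f:M^n\to R^{n+1}$ is absolutely M\"obius rigid if and only if

$(a)$ its principal curvatures are balanced at every point, and

$(b)$ they are of the form $H+\sigma,H-\sigma,H,\dots,H$ on no nonempty open set.
\end{Theorem}

\begin{Remark}
Both conditions hold if no principal curvature is simple. By \cite[Section 4]{scpw}, a subspace of $R^n$ onto which each coordinate vector projects with squared length less than $1/2$ lies in the kernel of the Gram matrix of some $n$ unit vectors. Applying this to the span of $(1,\dots,1)$ and $(k_1,\dots,k_n)$, we see that $f$ is absolutely M\"obius rigid whenever
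\[
\max_i\,(k_i-H)^2<\frac{n-2}{2n}\sum_j(k_j-H)^2 .
\]
On the other hand, $(a)$ fails if $|k_1-\mu|>\sum_{j>1}|k_j-\mu|$ for some $\mu$. So for $n\ge5$ both behaviours occur on open sets of hypersurfaces with $n$ distinct principal curvatures, all of which are rigid in the sense of Theorem~\ref{old}. For $n\le3$, \eqref{bal} holds only at umbilics.
\end{Remark}

Now let $f$ have any codimension. For $x\in M$ let $Q_x$ be the space of trace-free quadratic forms $q(v)=\sum q_{ij}v_iv_j$ on $T_xM$ with $\sum q_{ij}II_{ij}=0$. The sums of squares of elements of $Q_x$ form a convex cone $\Sigma_x$ in the space of all quartic forms.

\begin{Theorem}\label{main2}
Let $f:M^n\to R^m$ be umbilic free.

$1)$ If $|v|^4\notin\Sigma_x$, then a neighborhood of $x$ has infinitely many mutually non-congruent immersions with the same M\"obius metric as $f$.

$2)$ If $|v|^4$ is an interior point of $\Sigma_x$ for all $x$, and $\dim Q_x$ is constant, then $f$ is absolutely M\"obius rigid.

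$3)$ Let $\ell=\lfloor n/3\rfloor$. In each codimension $p$ with $1\le p<\ell(\ell+1)/2$, the hypotheses of $2)$ hold on a nonempty open set of second fundamental forms.
\end{Theorem}

The deformations in $1)$ come from the realization problem. A \emph{quadratic eigenmap} is a finite family $q=(q^a)$ of trace-free quadratic forms on $R^n$ with $\sum_aq^a(v)^2=|v|^4$. These are the harmonic maps of polynomial degree two between spheres, familiar from the do Carmo--Wallach theory (see \cite{to}). For a metric $g$ with Weyl tensor $W$ (zero if $n\le3$) put, in an orthonormal frame,
\begin{equation}\label{defw}
L_q(W)=\frac23\sum_{a,i,j,k,l}W_{ijkl}\,q^a_{il}\,q^a_{jk},\qquad \w=\max_qL_q(W).
\end{equation}
Our convention is that $R_{ijij}$ is a sectional curvature.

\begin{Theorem}[Realization Theorem]\label{main3}
Let $(M^n,g)$ be a Riemannian manifold.

$1)$ If $g$ is the M\"obius metric of an immersion, then $\w\le1$ everywhere.

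$2)$ If $\w(x)<1$, then near $x$ the metric $g$ is the M\"obius metric of infinitely many mutually non-congruent embeddings.

$3)$ Let $M$ be closed, and let $g=r^2df\cdot df$ for an immersion $f$ (umbilics allowed) and a function $r>\rho$. Then $g$ is the M\"obius metric of an embedding of $M$. In particular, every metric on $M$ becomes a M\"obius metric after multiplication by a large constant.
\end{Theorem}

Finally we treat the Euclidean model of these questions, which goes back to Bonnet.

\begin{Theorem}\label{main4}
For a hypersurface $f:M^n\to R^{n+1}$ without totally geodesic points, the following are equivalent.

$1)$ Every isometric immersion of a connected open $U\subset M$ into any Euclidean space, with the same $|H|$ as $f$, differs from $f|_U$ by a Euclidean isometry.

$2)$ $2\max_i|k_i|\le\sum_i|k_i|$ everywhere, and no open part of $f$ is minimal with exactly two nonzero principal curvatures.
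\end{Theorem}

\begin{Remark}
The closest earlier theorem with unbounded codimension is due to Barbosa, Dajczer and Jorge \cite{bdj}: a minimal hypersurface with at least three nonzero principal curvatures is rigid among minimal immersions. Intrinsic lower bounds for $|H|$ in all codimensions, and the immersions attaining them, are the subject of Chen's theory of $\delta$-invariants and ideal immersions \cite{ch}. We follow this point of view, and obtain the optimal bound by convex duality. The polygon inequality in Theorem~\ref{main4} appears, for a related problem about matrices, in work of Ledermann and of Delorme and Poljak (see \cite{scpw}). Our existence proofs use the methods of Nash \cite{n} and Gromov \cite{gr}. Compare Gromov's theorem on isometric $C^2$ immersions with prescribed curvature \cite[3.1.5]{gr}.
\end{Remark}

\begin{Remark}
We do not estimate the codimension of the deformations, and we do not address pairs of hypersurfaces in $R^4$. The boundary cases of Theorems~\ref{main2} and \ref{main3} are left open in general. For hypersurfaces, the boundary case of Theorem~\ref{main2} is decided by Theorem~\ref{main1}.
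\end{Remark}

Here is the plan. Section~2 recalls the M\"obius invariants and proves a congruence lemma. Section~3 describes the deformations excluded by $(b)$. Section~4 constructs isometric embeddings with prescribed $|H|$, and Section~5 proves the Realization Theorem. Theorems~\ref{main2}, \ref{main1} and \ref{main4} are proved in Sections~6, 7 and 8.

\section{M\"obius invariants for submanifolds in $R^m$}
We follow \cite{w}. For an umbilic free $f:M^n\to R^m$ define maps into the Lorentz space $R^{m+2}_1$ by
\[
Y=\rho\left(\frac{1+|f|^2}2,\frac{1-|f|^2}2,f\right),\qquad
N=-\frac1n\Delta_gY-\frac1{2n^2}\ip{\Delta_gY,\Delta_gY}Y .
\]
Then $g=\ip{dY,dY}$. Two immersions are M\"obius congruent exactly when their maps $Y$ differ by a Lorentz transformation.

Let $E_i$ be a $g$-orthonormal frame with dual forms $\omega_i$ and connection forms $\omega_{ij}$, and put $Y_i=E_i(Y)$. The orthogonal complement $\mathcal V$ of $Y,N,Y_1,\dots,Y_n$ is a Euclidean vector bundle with a connection $\nabla$. It may be identified with the normal bundle of $f$. With $\nu$ a section of $\mathcal V$, the structure equations are
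\begin{align*}
dY&=\sum\omega_iY_i,\qquad dN=\sum A_{ij}\omega_iY_j+\sum C_i\omega_i,\\
dY_i&=-\sum A_{ij}\omega_jY-\omega_iN+\sum\omega_{ij}Y_j+\sum B_{ij}\omega_j,\\
d\nu&=-\sum\ip{C_i,\nu}\omega_iY-\sum\ip{B_{ij},\nu}\omega_iY_j+\nabla\nu .
\end{align*}
The Blaschke tensor $A$ is symmetric. The M\"obius form $C$ and the M\"obius second fundamental form $B$ take values in $\mathcal V$. The form $B$ is a positive multiple of the trace-free part of $II$, and $|B|^2=\frac{n-1}n$. Write
\begin{align*}
(B\wedge B)_{ijkl}&=\ip{B_{ik},B_{jl}}-\ip{B_{il},B_{jk}},\\
(g\wedge A)_{ijkl}&=\delta_{ik}A_{jl}+\delta_{jl}A_{ik}-\delta_{il}A_{jk}-\delta_{jk}A_{il}.
\end{align*}
We need three of the integrability conditions:
\begin{align}
A_{ij,k}-A_{ik,j}&=\ip{B_{ik},C_j}-\ip{B_{ij},C_k},\label{codA}\\
B_{ij,k}-B_{ik,j}&=\delta_{ij}C_k-\delta_{ik}C_j,\label{codB}\\
R&=B\wedge B+g\wedge A.\label{gauss}
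\end{align}
If $\bar f$ has the same M\"obius metric, then \eqref{gauss} and its double trace give
\begin{equation}\label{diff}
\bar B\wedge\bar B-B\wedge B=g\wedge T,\qquad T=A-\bar A,\qquad \tr T=0 .
\end{equation}

We call $G(B)_{ijkl}=\ip{B_{ij},B_{kl}}$ the \emph{Gram tensor} of $B$. Let $\mathcal L(B)$ be the span of $g$ and the scalar forms $\ip{B,\nu}$, so that $Q_x=\mathcal L(B)^\perp$. The next lemma is in the spirit of Nomizu's uniqueness theorem for normal connections \cite{no}.

\begin{Lemma}\label{cong}
Let $M^n$ be connected, $n\ge3$. Suppose that $f,\bar f$ have the same M\"obius metric, that $G(B)=G(\bar B)$, and that $\dim\mathcal L(B)$ is constant. Assume at each point:

$(*)$ a totally symmetric tensor $\Theta_{ijk}$ with $(\Theta_{ijk})_{ij}\in\mathcal L(B)$ for all $k$ is zero.

\noindent Then $f$ and $\bar f$ are M\"obius congruent.
\end{Lemma}
\begin{proof}
The values of $B$ span a subbundle $\mathcal V_1\subset\mathcal V$. By \eqref{codB}, $\Theta_{ijk}=B_{ij,k}-\delta_{ij}C_k$ is totally symmetric. For a section $\nu\perp\mathcal V_1$,
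\[
\ip{\Theta_{ijk},\nu}=-\ip{B_{ij},\nabla_k\nu}-\delta_{ij}\ip{C_k,\nu},
\]
and this vanishes by $(*)$. Since $B$ is trace-free, both terms vanish. So $\mathcal V_1$ is parallel and contains the $C_k$. The same holds for $\bar f$.

Identify $\bar{\mathcal V}_1$ with $\mathcal V_1$ by the isometry which sends $\bar B$ to $B$. Then
\[
\Theta_{ijk}-\bar\Theta_{ijk}=(\nabla_k-\bar\nabla_k)B_{ij}-\delta_{ij}(C_k-\bar C_k),
\]
where $\nabla_k-\bar\nabla_k$ is an endomorphism of $\mathcal V_1$. By $(*)$ we get $\nabla=\bar\nabla$ and $C=\bar C$. Also $A=\bar A$ by \eqref{diff}, as $n\ge3$.

By the structure equations, $\operatorname{span}\{Y,N,Y_i\}\oplus\mathcal V_1$ is a fixed Lorentzian subspace, and its natural isometry onto the corresponding space of $\bar f$ commutes with $d$. So this isometry is constant. It extends to a Lorentz transformation sending $Y$ to $\bar Y$.
\end{proof}

\section{Examples of deformable hypersurfaces}
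These examples are due to Jimenez and Tojeiro \cite{jt}, who state the result for $n\ge5$. We include a proof that also covers $n=4$.

\begin{Proposition}\label{assoc}
Let $f:M^n\to R^{n+1}$, $n\ge4$, have $B=\diag(\lambda,-\lambda,0,\dots,0)$ everywhere. Then locally $f$ shares its M\"obius metric with a hypersurface not congruent to it.
\end{Proposition}
\begin{proof}
Let $\xi$ be a unit section of $\mathcal V$. For distinct $i,k\ge3$, \eqref{codB} gives $C_k=B_{ii,k}-B_{ik,i}=0$. Hence
\[
d\xi=-(\lambda Y_1+C_1Y)\omega_1+(\lambda Y_2-C_2Y)\omega_2 .
\]
So locally $\xi=s\circ\pi$, where $\pi:M\to L^2$ is a submersion and $s$ is a spacelike surface in the de Sitter space $S^{n+2}_1$. Its metric pulls back to $\lambda^2(\omega_1^2+\omega_2^2)$.

The normal space of $s$ is Lorentzian of dimension $n$ and contains $Y,Y_3,\dots,Y_n$. The shape operator $S_Y$ corresponds to the form $-\ip{dY,d\xi}=B$, so it is trace-free. Thus the mean curvature vector of $s$ is orthogonal to $Y$. Differentiating along a fiber of $\pi$, it is orthogonal to $Y_3,\dots,Y_n$ too, so it is a multiple of $Y$. The direction of $Y$ varies along the fiber. Therefore $s$ is minimal.

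Let $s_\theta$ be its associated family. It has the same metric and normal connection, and its shape operators are those of $s$ composed with the rotation $R_\theta$. Transfer $Y$ to a null normal field $Y^\theta$ along $\xi^\theta=s_\theta\circ\pi$. Then
\[
\ip{dY^\theta,dY^\theta}=|R_\theta S_Yd\pi|^2+\ip{\nabla^\perp Y,\nabla^\perp Y}=g .
\]
So $Y^\theta$ lifts a hypersurface $f_\theta$, with tangent spheres $\xi^\theta$. The form $B^\theta=-\ip{dY^\theta,d\xi^\theta}$ corresponds to $R_\theta S_Y$. It is trace-free, with squared $g$-norm $\frac{n-1}n$. Hence $g$ and $B^\theta$ are the M\"obius metric and the M\"obius second fundamental form of $f_\theta$. Finally $B^\theta\ne\pm B$ for $0<\theta<\pi$.
\end{proof}

\section{Isometric embeddings with prescribed mean curvature}
In this section $\Delta$ is the Laplacian of a fixed metric $I$. For an isometric immersion of $(M,I)$ we have $\Delta f=nH$, and the Gauss equation gives
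\begin{equation}\label{rho}
\rho^2=|\Delta f|^2-\frac n{n-1}\operatorname{Scal}_I .
\end{equation}
So it suffices to prescribe $I$ and $|\Delta f|^2$.

A map is \emph{free of order $k$} if its partial derivatives of orders $1,\dots,k$ are linearly independent at each point. An example is given by all monomials of degree at most $k$ in the components of an embedding. We use Nash's isometric embedding theorem \cite{n} and Gromov's form of Nash's implicit function theorem.

\begin{Theorem}[{\cite[2.3.2]{gr}}]\label{ift}
Let $\mathcal D$ be a smooth differential operator between sections of vector bundles over a closed manifold. Let $\mathcal A$ be a set of sections defined by an open condition on jets of a fixed order. Suppose that the linearization of $\mathcal D$ at $F\in\mathcal A$ has a right inverse which is a linear differential operator of fixed order, whose coefficients are smooth functions of a fixed jet of $F$. Then $\mathcal D|_{\mathcal A}$ is an open map for the $C^\infty$ topologies.
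\end{Theorem}

\begin{Lemma}\label{open}
On a closed manifold, $F\mapsto dF\cdot dF$ is open on the maps free of order $2$, and $\mathcal D(F)=(dF\cdot dF,|\Delta F|^2)$ is open on the maps free of order $4$.
\end{Lemma}
\begin{proof}
Given a symmetric tensor $e$ and a function $\varphi$, let $u$ be the pointwise shortest solution of
\begin{equation}\label{lin}
\begin{aligned}
\ip{u,\nabla F}&=0,& \ip{u,\nabla^2F}&=-\tfrac12e,\\
\ip{u,\nabla\Delta F}&=0,& \ip{u,\Delta^2F}&=\tfrac12(\varphi+\Delta\tr e).
\end{aligned}
\end{equation}
These linear equations are independent by freeness. The first line gives $du\cdot dF+dF\cdot du=e$, and it is all that is needed for the first assertion. It also gives $\ip{u,\Delta F}=-\frac12\tr e$. The second line gives $\ip{\nabla u,\nabla\Delta F}=-\ip{u,\Delta^2F}$. Hence
\[
2\ip{\Delta u,\Delta F}=2\Delta\ip{u,\Delta F}+2\ip{u,\Delta^2F}=\varphi .
\]
So Theorem~\ref{ift} applies.
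\end{proof}

\begin{Proposition}\label{global}
Let $f$ be an isometric immersion of a closed manifold $(M,I)$, let $h>|\Delta f|^2$ be a smooth function, and let $k\ge4$. Then there is an isometric embedding $\bar f$, free of order $k$, with $|\Delta\bar f|^2=h$.
\end{Proposition}
\begin{proof}
Take an embedding $F_0$ free of order $k$. For small $\epsilon$ let $F_1$ be an isometric embedding of $I-\epsilon^2dF_0\cdot dF_0$. For small $\delta$,
\[
F=\bigl(\sqrt{1-\delta^2}\,f,\ \delta\epsilon F_0,\ \delta F_1\bigr)
\]
is an isometric embedding, free of order $k$, with $|\Delta F|^2<h$.

Let $f^j$ be the components of $f$. Define a smooth function $a>0$ by
\[
a^2\sum_j|\nabla f^j|^4=h-|\Delta F|^2,
\]
and put $Z_\tau=\tau^{-2}a\,(\cos\tau f^j,\sin\tau f^j)_j$. Then
\begin{align*}
dZ_\tau\cdot dZ_\tau&=\sum_j\bigl(\tau^{-2}a^2(df^j)^2+\tau^{-4}(da)^2\bigr),\\
|\Delta Z_\tau|^2&=\sum_j\Bigl((a|\nabla f^j|^2-\tau^{-2}\Delta a)^2+\tau^{-2}(2\nabla a\cdot\nabla f^j+a\Delta f^j)^2\Bigr).
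\end{align*}
So $(I,h)-\mathcal D(Z_\tau)\to\mathcal D(F)$ in $C^\infty$ as $\tau\to\infty$. By Lemma~\ref{open}, for large $\tau$ we have $(I,h)-\mathcal D(Z_\tau)=\mathcal D(F')$, where $F'$ is so close to $F$ that it is still an embedding, free of order $k$. Take $\bar f=(F',Z_\tau)$.
\end{proof}

\begin{Proposition}\label{local}
Let $\alpha$ be a symmetric bilinear form on $T_xM$ with values in a Euclidean space, such that $\alpha\wedge\alpha$ is the curvature tensor of $I$ at $x$. Let $h$ be a smooth function with $h(x)>|\tr\alpha|^2$. Then some neighborhood of $x$ has, for every $k$, an isometric embedding $\bar f$, free of order $k$, with $|\Delta\bar f|^2=h$. Infinitely many of these embeddings are mutually not M\"obius congruent.
\end{Proposition}
\begin{proof}
Adding to $\alpha$ a new component which is the square of a small linear form does not change $\alpha\wedge\alpha$. So we may assume that the $\alpha_{ij}$, $i\le j$, are independent. The graph $f_0(v)=(v,\frac12\alpha(v,v))$ is then free of order $2$ at $0$, with curvature tensor $\alpha\wedge\alpha$ there. Identify its domain with a neighborhood of $x$ through the normal coordinates $y$ of the two metrics. Then $e=I-df_0\cdot df_0=O(|y|^3)$.

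Suppose that $e=O(|y|^d)$ with $d\ge3$. The first line of \eqref{lin}, with $F=f_0$, has a solution $u=O(|y|^d)$ near $x$. The error of $f_0+u$ is $-du\cdot du=O(|y|^{2d-2})$, and $2d-2>d$. Repeating this step, the Taylor series stabilizes and the $2$-jet is unchanged. By Borel's lemma we may therefore assume that $e$ vanishes to infinite order at $x$.

Regard a small neighborhood of $x$ as part of $S^n$, and let $F_0$ be free of order $2$ on $S^n$. Choose cutoff functions $\chi',\chi$ with $\chi'=1$ near $x$, $\chi=1$ near the support of $\chi'$, and $\chi$ supported where $f_0$ is free. Then $F=(\chi f_0,(1-\chi')F_0)$ is free of order $2$ on $S^n$, and equals $(f_0,0)$ near $x$. As $\epsilon\to0$, $\chi(y/\epsilon)e\to0$ in $C^\infty$. By Lemma~\ref{open}, there is $F'$ arbitrarily close to $F$ whose induced metric equals $I$ near $x$. In particular we can have $|\Delta F'|^2<h$ near $x$.

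Extend $h$ from a smaller neighborhood to $S^n$ so that this inequality, for the metric induced by $F'$, holds everywhere. Then apply Proposition~\ref{global}.

For the last assertion, an immersion M\"obius congruent to one in $R^m$ lies in an affine space of dimension $m+1$. So it is not free of order $k$ when $k$ is large, and we can choose the embeddings inductively.
\end{proof}

\section{The Weyl tensor and the Realization Theorem}
Let $\mathcal S$ be the space of trace-free symmetric $n\times n$ matrices. Here $B$ denotes any trace-free symmetric form on $R^n$ with values in any Euclidean space. The Weyl part of $B\wedge B$ is
\[
W(B)=B\wedge B+g\wedge P,\qquad \tr P=\frac{|B|^2}{2(n-1)},
\]
for some symmetric $P$. The value of $\tr P$ follows by taking the double trace. For $q\in\mathcal S$ write $\ip{q,B}=\sum q_{ij}B_{ij}$.

\begin{Lemma}\label{ident}
For every quadratic eigenmap $q$ and every $B$,
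\begin{equation}\label{key}
L_q(W(B))=\frac n{n-1}|B|^2-\sum_a|\ip{q^a,B}|^2 .
\end{equation}
\end{Lemma}
\begin{proof}
Both sides are sums over the components of $B$, so let $B\in\mathcal S$. Polarizing $\sum q^a(v)^2=|v|^4$ gives
\[
\sum_a(q^a_{ij}q^a_{kl}+q^a_{ik}q^a_{jl}+q^a_{il}q^a_{jk})=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}.
\]
Contract this with $\delta_{ij}$ and with $B_{ij}B_{kl}$. In terms of matrix products,
\[
2\sum_aq^aq^a=(n+2)\,\mathrm{Id},\qquad \sum_a\tr(q^aBq^aB)=|B|^2-\frac12\sum_a\ip{q^a,B}^2 .
\]
Therefore
\begin{align*}
\tfrac32L_q(W(B))&=\sum_a\bigl(\tr(q^aBq^aB)-\ip{q^a,B}^2+2\tr(Pq^aq^a)\bigr)\\
&=\Bigl(1+\frac{n+2}{2(n-1)}\Bigr)|B|^2-\frac32\sum_a\ip{q^a,B}^2 .\qedhere
\end{align*}
\end{proof}

\begin{Proposition}\label{dual}
For every algebraic Weyl tensor $W$,
\[
\max_qL_q(W)=\min\Bigl\{\frac n{n-1}|B|^2:\ W(B)=W\Bigr\},
\]
and both extrema are attained.
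\end{Proposition}
\begin{proof}
The tensors $W(B)$ form a convex cone, because $W(B\oplus B')=W(B)+W(B')$. If $X_1,\dots,X_s$ is an orthonormal basis of $\mathcal S$, then $\sum W(X_i)$ is an $O(n)$-invariant Weyl tensor, hence zero. So the cone contains $-W(X)$ for each $X\in\mathcal S$. Since the tensors $X\wedge X$, with $X$ symmetric, span all algebraic curvature tensors, the cone contains every Weyl tensor.

Denote the right hand side by $\mu(W)$. It is attained, since $B$ may be taken with values in $R^s$. The function $\mu$ is positively homogeneous and subadditive. By the Hahn--Banach theorem there is a linear functional $L\le\mu$ with $L(W)=\mu(W)$ at the given $W$. So we can write
\begin{equation}\label{sos}
\frac n{n-1}|X|^2-L(W(X))=\sum_a\ip{q^a,X}^2\qquad(X\in\mathcal S)
\end{equation}
with $q^a\in\mathcal S$, because the left side is a nonnegative quadratic form.

For $X=vv^t-\frac1n|v|^2\mathrm{Id}$ we have $W(X)=0$ and $|X|^2=\frac{n-1}n|v|^4$. Thus \eqref{sos} shows that $q$ is a quadratic eigenmap. Comparing \eqref{sos} with \eqref{key} gives $L=L_q$. Finally, \eqref{key} gives $L_{q'}\le\mu$ for every eigenmap $q'$.
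\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
$1)$ By \eqref{gauss} the Weyl tensor of $g$ is $W(B)$, and $\frac n{n-1}|B|^2=1$. Apply \eqref{key}.

$2)$ By Proposition~\ref{dual} there is a trace-free form $\alpha$ on $T_xM$ with $W(\alpha)=W_x$ and $\frac n{n-1}|\alpha|^2<1$. Let $I=e^{2u}g$ with $u(x)=0$ and $du(x)=0$. Its curvature tensor at $x$ is $R-g\wedge\nabla^2u$, and we choose $\nabla^2u(x)$ so that this equals $\alpha\wedge\alpha$. Put $h=e^{-2u}+\frac n{n-1}\operatorname{Scal}_I$. Then
\[
h(x)=1-\frac n{n-1}|\alpha|^2>0=|\tr\alpha|^2 .
\]
By \eqref{rho}, the embeddings given by Proposition~\ref{local} have $\rho^2=e^{-2u}$. Their M\"obius metric is $g$.

$3)$ Apply Proposition~\ref{global} with $I=df\cdot df$ and $h=r^2+\frac n{n-1}\operatorname{Scal}_I$. For the last statement, start from a Nash embedding and take $r$ to be a large constant.
\end{proof}

\section{Submanifolds of higher codimension: rigidity}
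We now prove Theorem~\ref{main2}.

\begin{proof}[Proof of part $1)$]
Let $q$ attain the maximum in \eqref{defw} at $x$. As $|v|^4\notin\Sigma_x$, some $\ip{q^a,B}$ is nonzero. So $\w(x)<1$ by \eqref{key}, and Theorem~\ref{main3} applies.
\end{proof}

\begin{proof}[Proof of part $2)$]
By \eqref{key} we have $W\ne0$, so $n\ge4$. Let $\bar f$ have the same M\"obius metric on a connected open set, and put
\[
\Phi_{ijkl}=G(\bar B)_{ijkl}-G(B)_{ijkl}-\delta_{ij}T_{kl}-T_{ij}\delta_{kl}.
\]
Equation \eqref{diff} says that $\Phi_{ikjl}=\Phi_{iljk}$. So $\Phi$ is totally symmetric, and defines a linear functional on quartic forms. We have
\[
\Phi(q^2)=|\ip{q,\bar B}|^2\ge0\quad(q\in Q_x),\qquad \Phi(|v|^4)=-2n\tr T=0 .
\]
A linear functional which is nonnegative on $\Sigma_x$ and vanishes at an interior point is zero. Hence $\Phi=0$. Its trace over $i,j$ gives $T=0$, and then $G(\bar B)=G(B)$.

Since $\Sigma_x$ has interior points, the products of two elements of $Q_x$ span the quartic forms. Differentiating, the products of linear forms with elements of $Q_x$ span the cubic forms. A tensor as in $(*)$ is orthogonal to all these products, so it is zero. Lemma~\ref{cong} finishes the proof.
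\end{proof}

\begin{proof}[Proof of part $3)$]
Call a space $Q$ of trace-free quadratic forms \emph{ample} if its products span the quartic forms and $|v|^4$ is the sum of the squares of a spanning family of $Q$. Then multiplication, from $S^2Q$ to the quartic forms, is a surjective linear map which sends a positive definite element to $|v|^4$. So $|v|^4$ is interior to the cone of sums of squares of elements of $Q$.

First let $n=3\ell$, and write $v=(v_1,\dots,v_\ell)$ with $v_r\in R^3$. Let $Q$ be spanned by the forms $\ip{v_r,a}\ip{v_s,b}$ with $a\perp b$ in $R^3$. It is orthogonal to the forms $\ip{v_r,v_s}$. Let $P_{rs}$ and $K_{rs}$ be the trace-free symmetric part and the skew part of the matrix $v_rv_s^t$. Their entries span $Q$, and
\[
|P_{rs}|^2=\tfrac12|v_r|^2|v_s|^2+\tfrac16\ip{v_r,v_s}^2,\qquad
|K_{rs}|^2=\tfrac12|v_r|^2|v_s|^2-\tfrac12\ip{v_r,v_s}^2 .
\]
Hence $|v|^4=\sum_{r,s}(\frac32|P_{rs}|^2+\frac12|K_{rs}|^2)$.

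Suppose a linear functional $\Phi$ kills all products of elements of $Q$. Fix $r_1,\dots,r_4$, and put $\phi(a_1,\dots,a_4)=\Phi(\prod_i\ip{v_{r_i},a_i})$. This multilinear form vanishes whenever its arguments split into two orthogonal pairs. For fixed $a_1\perp a_2$ it is therefore a multiple of $\ip{a_3,a_4}$. Taking $a_3=a_4\ne0$ orthogonal to $a_1$ and $a_2$ shows that the multiple is zero. So $\phi=0$ if $a_1\perp a_2$, and likewise if $a_1\perp a_3$. Since $a_2^\perp+a_3^\perp=R^3$ for independent $a_2,a_3$, we get $\phi=0$. Thus $\Phi=0$, and $Q$ is ample.

Next, let $Q$ be ample on $R^d$. On $R^d\oplus R$, with last coordinate $y$, add to $Q$ the products of $y$ with linear forms in $v$, and the form $|v|^2-d\,y^2$. The new space is ample. Indeed,
\[
(|v|^2+y^2)^2=(1-d^{-2})|v|^4+d^{-2}(|v|^2-d\,y^2)^2+(2+2d^{-1})y^2|v|^2 .
\]
Moreover, its products give successively all quartic monomials of degree $0,1,2,3,4$ in $y$. For degree $1$ we use, as in part $2)$, that linear forms times $Q$ span the cubics in $v$.

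So for each $n$ there is an ample $Q$ orthogonal to the trace-free combinations of the $\ip{v_r,v_s}$. These combinations form a space of dimension $\ell(\ell+1)/2-1$. Let $B$ have $p$ independent components in this space. Then $|v|^4$ is interior to the cone generated by the squares of finitely many elements of $\mathcal L(B)^\perp$. For $B'$ near $B$, the space $\mathcal L(B')^\perp$ has the same dimension and depends continuously on $B'$. So the same is true for $B'$.
\end{proof}

\section{Hypersurfaces with balanced principal curvatures}
For a hypersurface write $B=\diag(\lambda_1,\dots,\lambda_n)$, where $\lambda_i=\rho^{-1}(k_i-H)$. The $\lambda_i$ are balanced exactly when the $k_i$ are.

\begin{Lemma}\label{balance}
The $\lambda_i$ are balanced at $x$ if and only if $|v|^4\in\Sigma_x$. In that case $n\ge4$, and condition $(*)$ of Lemma~\ref{cong} holds at $x$.
\end{Lemma}
\begin{proof}
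If an eigenmap $q$ has its components in $Q_x$, then $u_i=q(E_i)$ satisfy \eqref{bal}. Conversely, given the $u_i$,
\begin{equation}\label{qu}
q(v)=\Bigl(\sum_iv_i^2u_i,\ \bigl(|u_i-u_j|\,v_iv_j\bigr)_{i<j}\Bigr)
\end{equation}
is an eigenmap with components in $Q_x$. Then $W\neq0$ by \eqref{key}, so $n\ge4$.

Suppose that $\delta_{ij}a_k+B_{ij}b_k$ is totally symmetric. Taking $i=j\ne k$ gives $a_k+\lambda_ib_k=0$. The $\lambda_i$ with $i\ne k$ cannot all have the same value $\mu$, since then $\sum_i(\lambda_i-\mu)u_i=(\lambda_k-\mu)u_k\ne0$. So $a_k=b_k=0$.
\end{proof}

Here $|v|^4$ may lie on the boundary of $\Sigma_x$, so the argument of Section~6 is not available. We solve \eqref{diff} directly.

\begin{Proposition}\label{alg}
Let $\bar f$, of any codimension, have the same M\"obius metric as the hypersurface $f$. At a point where the $\lambda_i$ are balanced, one of the following holds after reordering.

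$(i)$ $G(\bar B)=G(B)$.

$(ii)$ $B=\diag(\lambda,-\lambda,0,\dots,0)$.

$(iii)$ $n=4$, $B=\diag(a,-a,b,-b)$ with $a^2>b^2>0$, and $T=\diag(t,t,-t,-t)$ with $t>0$. Like $B=B'\oplus B''$, the form $\bar B=\bar B'\oplus\bar B''$ consists of two trace-free $2\times2$ blocks, and
\begin{equation}\label{blocks}
|B'|^2-|\bar B'|^2=4t=|\bar B''|^2-|B''|^2,\qquad
\ip{\bar B_{rs},\bar B_{\alpha\beta}}=B_{rs}B_{\alpha\beta}
\end{equation}
for $r,s\in\{1,2\}$ and $\alpha,\beta\in\{3,4\}$.
\end{Proposition}
\begin{proof}
Put $\eta_i=\bar B_{ii}$, $t_i=T_{ii}$, and $s_{ij}=|\bar B_{ij}|^2$ for $i\ne j$. Apply \eqref{key}, with the eigenmap \eqref{qu}, to both $B$ and $\bar B$. They have the same Weyl tensor and the same norm, so $\ip{q^a,\bar B}=0$ for all $a$. This means
\begin{equation}\label{apolar}
\sum_iu_i\otimes\eta_i=0,\qquad s_{ij}=0\ \text{ whenever }u_i\ne u_j .
\end{equation}

Consider the symmetric matrix
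\[
M_{ij}=\ip{\eta_i,\eta_j}-\lambda_i\lambda_j-t_i-t_j .
\]
By \eqref{diff}, $M_{ij}=s_{ij}$ for $i\ne j$. Since $B,\bar B,T$ are trace-free, $\sum_jM_{ij}=-nt_i$. Computing $\sum M_{ij}c_ic_j$ in two ways gives, for every $c\in R^n$,
\begin{equation}\label{quad}
\begin{split}
\Bigl|\sum c_i\eta_i\Bigr|^2+\sum_{i<j}s_{ij}(c_i-c_j)^2+n\sum t_ic_i^2\qquad\\
=\Bigl(\sum\lambda_ic_i\Bigr)^2+2\Bigl(\sum c_i\Bigr)\Bigl(\sum t_ic_i\Bigr).
\end{split}
\end{equation}
Put $z=\sum t_ju_j$. The first part of \eqref{apolar}, with \eqref{bal}, gives $\sum_jM_{ij}u_j=-z$. The second part gives $\sum_jM_{ij}u_j=(\sum_jM_{ij})u_i$. Hence
\[
nt_iu_i=z\qquad\text{for all }i .
\]

{\bf Case I}, $z=0$. Then all $t_i$ vanish. If some $s_{ij}>0$, then \eqref{quad} shows that $\sum\lambda_kc_k=0$ implies $c_i=c_j$. This is $(ii)$. Otherwise $\bar B$ is diagonal, and \eqref{quad} gives $\ip{\eta_i,\eta_j}=\lambda_i\lambda_j$. This is $(i)$.

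{\bf Case II}, $z\ne0$. Put $t=|z|/n$. The indices fall into two classes $J_\pm$, on which $t_i=\pm t$ and $u_i=\pm z/|z|$. By \eqref{bal} and \eqref{apolar}, each class has $n/2$ elements, the $\lambda_i$ and the $\eta_i$ sum to zero over each class, and $\bar B$ is block diagonal.

If $n/2\ge3$, there is $c\ne0$ supported in $J_+$ with $\sum c_i=\sum\lambda_ic_i=0$. This contradicts \eqref{quad}. So $n=4$, and we may take $J_+=\{1,2\}$ and $B=\diag(a,-a,b,-b)$. With $c=(1,-1,0,0)$ and $c=(0,0,1,-1)$, \eqref{quad} gives
\[
|\eta_1|^2+s_{12}=a^2-2t,\qquad |\eta_3|^2+s_{34}=b^2+2t .
\]
This is the first part of \eqref{blocks}. Contracting \eqref{diff} gives
\[
2T_{ij}=\sum_k\bigl(B_{ik}B_{kj}-\ip{\bar B_{ik},\bar B_{kj}}\bigr).
\]
The square of a trace-free symmetric $2\times2$ matrix is scalar, so $T=\diag(t,t,-t,-t)$. Now the $(r,\alpha,s,\beta)$ component of \eqref{diff} is the second part of \eqref{blocks}.

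In particular $\ip{\eta_1,\eta_3}=ab$. By the Cauchy--Schwarz inequality, $a^2b^2\le(a^2-2t)(b^2+2t)$, that is, $a^2-b^2\ge2t$. We obtain $(ii)$ if $b=0$, and $(iii)$ otherwise.
\end{proof}

To exclude the last alternative we need the Codazzi equations.

\begin{Proposition}\label{four}
Alternative $(iii)$ cannot hold on a nonempty open set.
\end{Proposition}
\begin{proof}
Suppose it does. The principal curvatures are distinct, so locally the principal frame and $t$ are smooth. Let $r,s\in\{1,2\}$ and $\alpha,\beta\in\{3,4\}$. Write $[\,\cdot\,]$ for the value of an expression for $f$ minus its value for $\bar f$.

Fix $r$, and put $S_{\alpha\beta}=\omega_{r\beta}(E_\alpha)$. Then $T_{\beta\alpha,r}=-E_r(t)\delta_{\alpha\beta}$ and $T_{\beta r,\alpha}=2tS_{\alpha\beta}$. So \eqref{codA} gives
\begin{equation}\label{f1}
E_r(t)\delta_{\alpha\beta}+2tS_{\alpha\beta}=[\ip{B_{\alpha\beta},C_r}].
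\end{equation}
Hence $S$ is symmetric. This holds for both values of $r$, so $\operatorname{span}\{E_3,E_4\}$ is integrable.

Let $S^0$ be the trace-free part of $S$. By this integrability, the equation $B_{r3,4}=B_{r4,3}$ from \eqref{codB} says that $B''$ commutes with $S$. The same holds for every component of $\bar B''$. Commuting trace-free symmetric $2\times2$ matrices are linearly dependent. So \eqref{blocks} gives
\begin{equation}\label{f2}
[\,|\ip{S^0,B''}|^2\,]=|S^0|^2\,[\,|B''|^2\,]=-4t|S^0|^2 .
\end{equation}
Next, sum $B_{\alpha\alpha,r}-B_{\alpha r,\alpha}=C_r$ over $\alpha$. As $\sum_\alpha B_{\alpha\alpha,r}=0$, we get
\[
2C_r=\sum_{s,\alpha}\omega_{\alpha s}(E_\alpha)B_{rs}+\ip{S^0,B''},
\]
and likewise for $\bar f$. Insert this into \eqref{f1} and contract with $S^0$. The terms with $B_{rs}$ cancel by \eqref{blocks}. By \eqref{f2} we are left with
\[
2t|S^0|^2=-2t|S^0|^2 .
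\]
So $S^0=0$. The same argument applies with the two blocks exchanged and $t$ replaced by $-t$.

Thus $\omega_{r\alpha}=p_\alpha\omega_r-p_r\omega_\alpha$ for some functions $p_i$. Differentiating,
\[
d\omega_{r\alpha}-\sum_k\omega_{rk}\wedge\omega_{k\alpha}=\phi_\alpha\wedge\omega_r-\phi_r\wedge\omega_\alpha,
\]
where
\[
\phi_\alpha=dp_\alpha+\sum_\beta p_\beta(\omega_{\beta\alpha}-p_\alpha\omega_\beta),\qquad
\phi_r=dp_r+\sum_sp_s(\omega_{sr}-p_r\omega_s).
\]
So $R_{r\alpha r\alpha}=\phi_r(E_r)+\phi_\alpha(E_\alpha)$. We conclude with the combination of curvatures used in \cite[Section 7]{lmw}. On one hand,
\[
R_{1313}+R_{2424}-R_{1414}-R_{2323}=0 .
\]
On the other hand, by \eqref{gauss} the left side is $(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)=4ab\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $(a)$ fails at some point, then $f$ is not absolutely M\"obius rigid, by Lemma~\ref{balance} and part $1)$ of Theorem~\ref{main2}. If $(a)$ holds and $(b)$ fails, then $n\ge4$ and Proposition~\ref{assoc} gives the same conclusion.

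Assume $(a)$ and $(b)$. Let $\bar f$ have the same M\"obius metric on a connected open set $U$. The set where $(ii)$ holds is closed, with empty interior. So if the open set where $G(\bar B)\ne G(B)$ were nonempty, then $(iii)$ would hold on a nonempty open subset of it. This contradicts Proposition~\ref{four}. Hence $G(\bar B)=G(B)$ on $U$. By Lemmas~\ref{balance} and \ref{cong}, $\bar f$ is M\"obius congruent to $f|_U$.
\end{proof}

\section{The Bonnet problem in arbitrary codimension}
\begin{proof}[Proof of Theorem~\ref{main4}]
Assume $2)$. At each point there is a closed, possibly degenerate, plane polygon with side lengths $|k_i|$. So there are unit vectors $u_i$ with $\sum k_iu_i=0$.

Let $\bar f$ be as in $1)$, with second fundamental form $\bar\alpha$. In a principal frame of $f$ put
\[
\eta_i=\bar\alpha_{ii},\qquad s_{ij}=|\bar\alpha_{ij}|^2,\qquad M_{ij}=\ip{\eta_i,\eta_j}-k_ik_j .
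\]
The Gauss equation gives $M_{ij}=s_{ij}$ for $i\ne j$, and $|\bar H|=|H|$ gives $\sum_{i,j}M_{ij}=0$. Therefore
\[
\Bigl|\sum u_i\otimes\eta_i\Bigr|^2=\sum_{i,j}M_{ij}\ip{u_i,u_j}=-\sum_{i<j}s_{ij}|u_i-u_j|^2 .
\]
Both sides must vanish, which is \eqref{apolar}. Hence $(\sum_jM_{ij})u_i=\sum_jM_{ij}u_j=0$. So \eqref{quad} holds with $t_i=0$ and with $k_i$ in place of $\lambda_i$.

As in Case I of Proposition~\ref{alg}, $G(\bar\alpha)=G(II)$, except possibly where the principal curvatures are $k,-k,0,\dots,0$. By $2)$ and continuity, the equality holds everywhere. So locally $\bar\alpha=II\,\nu$ for a smooth unit normal field $\nu$. The Codazzi equations give $k_i\nabla^\perp_j\nu=0$ for $i\ne j$. At least two of the $k_i$ are nonzero, so $\nu$ is parallel. Thus $\bar f$ lies in an affine space of dimension $n+1$ and has the same fundamental forms as $f$. This proves $1)$.

Conversely, a minimal hypersurface with exactly two nonzero principal curvatures has locally an associated family of non-congruent isometric minimal hypersurfaces \cite{dg}. So it violates $1)$.

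It remains to consider a point $x$ where $\kappa=\sum_{j>1}|k_j|<|k_1|$. Put $\epsilon=1-\kappa/|k_1|$ and
\[
\Gamma=(k_ik_j)+\epsilon\,\diag(-k_1^2,|k_1k_2|,\dots,|k_1k_n|).
\]
Since $\epsilon+\sum_{j>1}|k_j/k_1|=1$, the Cauchy--Schwarz inequality gives
\[
(k_1c_1)^2\le\epsilon^{-1}\Bigl(\sum_ik_ic_i\Bigr)^2+\sum_{j>1}|k_1k_j|\,c_j^2\qquad(c\in R^n).
\]
So $\Gamma$ is positive semidefinite, and it is the Gram matrix of some vectors $\eta_i$. The form $\alpha=\diag(\eta_1,\dots,\eta_n)$ satisfies the Gauss equation at $x$, and
\[
|\tr\alpha|^2=n^2H^2-\epsilon^2k_1^2<n^2H^2 .
\]
Proposition~\ref{local}, with $h=n^2H^2$, shows that $1)$ fails.
\end{proof}

\end{document}
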